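\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Myers and Synge theorems in arbitrary signature]{Myers and Synge
theorems for semi-Riemannian spaces with positive curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C20, 53C12}

\begin{abstract}
Let $M$ be a semi-Riemannian manifold of signature $(p,q)$, $p\ge 2$,
that satisfies $R\ge K>0$ in the sense of Andersson and Howard and is
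geodesically complete in at least one causal character. We prove that
a closed spacelike $p$-dimensional submanifold without focal points has
nonnegative curvature and finite fundamental group, and obeys the
conclusions of Synge's theorem. In particular, the closed spacelike
fibers of a semi-Riemannian submersion of $M$ onto a complete negative
definite base have finite fundamental group. This was conjectured by
Mukuno, who proved it for integrable horizontal distributions. The
proof applies the indefinite Riccati comparison of Alexander and Bishop
to the modified distance from the submanifold. In the case of equality,
the comparison produces a totally geodesic de Sitter cusp, which
contradicts completeness. Also proved is the compactness of the leaves
of spacelike semi-Riemannian foliations when $M$ is compact. Finally, a
converse construction identifies the closed bundles with $2$- or
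$3$-dimensional fibers that carry such metrics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main theorem}

A complete Riemannian manifold of sectional curvature $\ge K>0$ has
finite fundamental group, by Myers' theorem. By Synge's theorem, this
group has order at most $2$ in even dimensions, and the manifold is
orientable in odd dimensions.

Now consider metrics of signature $(p,q)$, with $p\ge2$ positive and
$q\ge1$ negative directions. Calabi and Markus \cite{CM}, and Wolf
\cite{W}, proved that a complete manifold of \emph{constant} positive
curvature has finite fundamental group if $p\ge q$. Kobayashi \cite{Ko}
asked for a version with variable curvature. A lower bound on all
sectional curvatures will not serve, because by Kulkarni's theorem
\cite{Ku} only space forms admit one. A suitable notion was introduced
by Andersson and Howard \cite{AH}: write $R\ge K$ if
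\begin{equation}\label{eq:def}
\ip{R(v,w)w}{v}\ \ge\ K\bigl(\ip vv\ip ww-\ip vw^2\bigr)
\end{equation}
for all tangent vectors $v,w$. Here
$R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$. Alexander and Bishop
\cite{AB} showed that \eqref{eq:def} is equivalent to local triangle
comparisons on signed lengths.

For a Riemannian manifold $B$, let $-B$ denote $B$ with the sign of its
metric reversed. If $B$ is closed and hyperbolic, then $S^p\times(-B)$
is complete and satisfies $R\ge1$. So finiteness can be expected only
for the part of the fundamental group carried by the positive
directions. Mukuno gave this a precise form. After treating Lorentz
metrics $-dt^2+g_t$ in \cite{M1}, he considered in \cite{M2}
semi-Riemannian submersions $M\to -B$ with $B$ complete and with closed
Riemannian fibers. Assuming that $R\ge K>0$ and that $M$ is timelike or
null complete, he proved that the fibers have finite fundamental group,
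\emph{provided the horizontal distribution is integrable}. He
constructed an example on $SU(2,1)/S^1$ in which it is not integrable,
and conjectured that the proviso is unnecessary \cite[\S1]{M2}.

In this paper we prove Mukuno's conjecture. It turns out that the
submersion is needed only through one property of one fiber.

By a \emph{slice} of $M$ we mean a connected immersed $p$-dimensional
submanifold on which the metric is positive definite. Its normal spaces
are negative definite. A slice is \emph{focal-free} if its normal
exponential map is defined on the whole normal bundle and is a local
diffeomorphism. We say $M$ is \emph{partially complete} if it is
timelike, null or spacelike geodesically complete; any one of the three
suffices. A \emph{flat half-strip} in a Riemannian manifold is a totally
geodesic isometric immersion of a Euclidean region
$(0,\infty)\times(0,\delta)$.

\begin{thm}\label{thm:main}
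Let $M$ have signature $(p,q)$, $p\ge2$, $q\ge1$, and satisfy
$R\ge K>0$. Then a closed focal-free slice $\Sigma$ has nonnegative
sectional curvature. If $M$ is partially complete, then moreover:
\begin{enumerate}
\item $\Sigma$ contains no flat half-strip, and its Ricci curvature is
positive definite at some point.
\item $\pi_1(\Sigma)$ is finite.
\item If $p$ is even, $\pi_1(\Sigma)$ has order at most $2$. If $p$ is
odd, $\Sigma$ is orientable.
\end{enumerate}
\end{thm}

\begin{cor}[Mukuno's conjecture]\label{cor:mukuno}
Let $\pi:M\to -B$ be a semi-Riemannian submersion onto a complete
connected base, whose fibers are closed connected Riemannian manifolds
of dimension $\ge2$. Suppose $M$ is partially complete and satisfies
$R\ge K>0$. Then every fiber $F$ satisfies the conclusions of Theorem
\ref{thm:main}. The map $\pi_1(M)\to\pi_1(B)$ is surjective, and its
kernel is the finite group $\pi_1(F)$.
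\end{cor}

Parts 1 and 3 appear to be new even for integrable horizontal
distributions. They exclude, for instance, the fiber
$\R P^2\times\R P^2$, which has finite fundamental group and carries a
metric of nonnegative sectional and positive Ricci curvature.

The method also applies when compactness is not given in advance. Call a
foliation \emph{spacelike semi-Riemannian} if its leaves are slices and
are locally the fibers of semi-Riemannian submersions. Vectors normal to
the leaves are called \emph{horizontal}.

\begin{thm}\label{thm:foliation}
Let $M$ be as in Theorem \ref{thm:main}, partially complete, and
equipped with a spacelike semi-Riemannian foliation.
\begin{enumerate}
\item If the leaves and the horizontal geodesics are complete, then
every leaf is either compact or diffeomorphic to $\R^p$.
\item If $M$ is compact, then every leaf is compact.
\end{enumerate}
In both cases the compact leaves satisfy the conclusions of Theorem
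\ref{thm:main}.
\end{thm}

Two questions remain that we do not settle. We do not know whether
$\R^p$ can occur in Part 1 (but see Corollary \ref{cor:interval}), nor
whether the slice in Theorem \ref{thm:main} always admits a metric of
strictly positive sectional curvature.

\subsection{Approach}

Mukuno's proof has two stages. He bounds the second fundamental form of
the fibers by a scalar Riccati inequality, and deduces from the Gauss
equation that they have nonnegative curvature. Then, supposing the
fundamental group is infinite, he uses the splitting theorem to identify
$M$ as a warped product. We keep the outline of his first stage. But he
uses integrability in both stages, to keep parallel fields vertical and
to write $M$ as a product of manifolds.

For a single slice there is no vertical distribution at all, and the
tubes about the slice are indefinite when $q\ge2$. Here we use the main
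idea of \cite{AB}. That paper replaces distance from a point by the
\emph{modified distance function} $(1-\cos\sqrt{KE})/K$, where $E$ is
the signed energy, and compares its Hessian with that of a model space.
The comparison is made on solutions of a matrix Riccati equation,
ordered as quadratic forms on an indefinite space. We apply it with the
point replaced by a slice. Since the normal spaces are definite, $E$ is
minus the square of the normal distance, and the model solution is
explicit. It blows up unless all principal curvatures lie in
$[-\sqrt K,\sqrt K]$. In the Riemannian setting, Guijarro and Wilhelm
\cite{GW} have bounded second fundamental forms by focal radii in an
analogous way.

This only gives curvature $\ge0$, and the main point is the case of
equality. We do not try to determine the metric of $M$ in that case.
Instead we restart the comparison at a later time, and find that a
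principal curvature equal to $-\sqrt K$ persists along the whole normal
ray. It follows that each geodesic in a flat piece of $\Sigma$ sweeps
out a totally geodesic surface of $M$, isometric to part of the
contracting flat chart of the de Sitter plane. We call this surface a
\emph{cusp}.

A cusp has incomplete geodesics, but this alone is no contradiction. In
de Sitter space they simply cross a horizon and continue. To use the
compactness of $\Sigma$, we send pairs of geodesics from $\Sigma$ into
the cusp. They have bounded initial velocities and meet within bounded
affine time, yet the inner product of their velocities is unbounded. The
idea comes from Misner's spacetime \cite{Mi}, whose two families of null
geodesics cannot be extended simultaneously.

\subsection{Outline of paper}

The colliding geodesics of the model cusp are described in
\S\ref{sec:cusp}. In \S\ref{sec:riccati} we prove the Riccati comparison
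for slices, with its case of equality, and in \S\ref{sec:horocycles} we
use it to construct cusps. Theorem \ref{thm:main} is proved in
\S\ref{sec:proof}, and Corollary \ref{cor:mukuno} and Theorem
\ref{thm:foliation} in \S\ref{sec:foliations}. In \S\ref{sec:examples}
we construct metrics on fiber bundles, obtain a classification for
$p\le3$, and show that completeness cannot be omitted.

From now on the metric is scaled so that $K=1$, unless stated otherwise.

\section{Geodesics in the model cusp}\label{sec:cusp}

The \emph{model cusp} $\mathcal C$ is the quadrant $s\ge0$, $t\ge0$ with
the metric $e^{-2t}ds^2-dt^2$. Its connection is given by
\begin{equation}\label{eq:cusp}
\nabla_t\partial_t=0,\qquad
\nabla_t\partial_s=\nabla_s\partial_t=-\partial_s,\qquad
\nabla_s\partial_s=-e^{-2t}\partial_t.
\end{equation}
We call the ray $t=0$ its \emph{edge}.

\begin{lem}[Collision Lemma]\label{lem:collision}
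Fix $\varepsilon\in\{-1,0,1\}$. There is a geodesic
$\alpha:[0,\lambda_0)\to\mathcal C$, with $\lambda_0\le1$, having the
following properties.
\begin{enumerate}
\item $\alpha$ starts on the edge with velocity
$2\partial_s+\sqrt{4-\varepsilon}\,\partial_t$, so that
$\ip{\alpha'}{\alpha'}=\varepsilon$. Also
$\ip{\alpha'}{\partial_t}\to-\infty$ as $\lambda\to\lambda_0$.
\item For each $a\in(0,\lambda_0)$ there is a geodesic
$\beta_a:[0,a]\to\mathcal C$ that starts on the edge with velocity
$-2\partial_s+\sqrt{4-\varepsilon}\,\partial_t$ and ends at $\alpha(a)$.
As $a\to\lambda_0$, $\ip{\alpha'(a)}{\beta_a'(a)}\to-\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha(\lambda)=(s(\lambda),t(\lambda))$ be the maximal solution of
$$\dot s=2e^{2t},\qquad \dot t=\sqrt{4e^{2t}-\varepsilon},\qquad
s(0)=t(0)=0.$$
Then $\ddot s=2\dot s\dot t$ and $\ddot t=e^{-2t}\dot s^2$, which by
\eqref{eq:cusp} are the geodesic equations. Since $\dot t\ge e^t$, the
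function $t$ becomes infinite at a parameter $\lambda_0\le1$. Part 1
follows because $\ip{\alpha'}{\partial_t}=-\dot t$.

For Part 2, reflect $\alpha$ by setting
$\beta_a(\lambda)=(2s(a)-s(\lambda),t(\lambda))$. Then
$$\ip{\alpha'(a)}{\beta_a'(a)}=-e^{-2t}\dot s^2-\dot t^{\,2}
=\varepsilon-8e^{2t(a)}.\qedhere$$
\end{proof}

\section{Riccati comparisons along normal geodesics}\label{sec:riccati}

Let $\Sigma$ be a focal-free slice in a manifold $M$ with $R\ge1$, and
let $\II$ be its second fundamental form. Fix $x\in\Sigma$ and a unit
normal $X$ at $x$, so $\ip XX=-1$. The shape operator $L=L_X$ is defined
on $T=T_x\Sigma$ by
\begin{equation}\label{eq:L}
Lu=(\nabla_uX)^{\top},\qquad \ip{Lu}{w}=-\ip{\II(u,w)}{X}.
\end{equation}
Set $\gamma(t)=\exp tX$. Parallel translation identifies each
$\gamma'(t)^\perp$ with $V=T\oplus N$, where $N$ consists of the normals
to $\Sigma$ that are orthogonal to $X$. The space $N$ is negative
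definite, of dimension $q-1$.

For self-adjoint operators on $V$, we write $D\ge0$ if $\ip{Dv}{v}\ge0$
for all $v$. In that case $\ip{Dv}v=0$ implies $Dv=0$. By
\eqref{eq:def}, the operators
$$Q(t)v=R(v,\gamma')\gamma'+v$$
satisfy $Q\ge0$.

The differential of the normal exponential map is represented on $V$ by
the solution of
\begin{equation}\label{eq:jacobi}
Y''=(I-Q)Y,\qquad Y(0)=I\oplus0,\qquad Y'(0)=L\oplus I.
\end{equation}
Since $\Sigma$ is focal-free, $Y(t)$ is invertible for all $t>0$. The
Wronskian $Y^*Y'-Y'^*Y$ is constant, and vanishes at $0$. Hence
$W=Y'Y^{-1}$ is self-adjoint, and it satisfies
\begin{equation}\label{eq:riccati}
W'+W^2=I-Q\qquad\text{on }(0,\infty).
\end{equation}
In the terminology of \cite{AB}, the modified distance from $\Sigma$ is
$1-\cosh t$, and its \emph{modified shape operator} on $V$ is
$S=\sinh t\cdot W$.

In constant curvature $1$ we have $Q=0$, and the solution of
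\eqref{eq:jacobi} is
$$\tilde Y=(\cosh t\,I+\sinh t\,L)\oplus\sinh t\,I.$$
Let $b\in(0,\infty]$ be the first positive zero of $\det\tilde Y$. On
$(0,b)$, set $\tilde W=\tilde Y'\tilde Y^{-1}$ and
$\tilde S=\sinh t\cdot\tilde W$. Then $\tilde W$ solves
\begin{equation}\label{eq:model}
\tilde W'+\tilde W^2=I.
\end{equation}
It equals $\coth t\,I$ on $N$, and on an eigenvector of $L$ with
eigenvalue $\mu$ it acts as multiplication by
\begin{equation}\label{eq:eigen}
\frac{\sinh t+\mu\cosh t}{\cosh t+\mu\sinh t}.
\end{equation}

The comparison of $S$ with $\tilde S$ is the submanifold version of
\cite[Theorem 4.3]{AB}. It is indicated in \cite[Remark 4.4]{AB}, and
stated without proof in \cite[p.~846--847]{AH}. We give a proof, using a
linearization device of Eschenburg and Heintze \cite{EH} that is
insensitive to signature.

\begin{lem}\label{lem:linear}
Let $\widehat W$ be a self-adjoint solution of \eqref{eq:model} on
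$[t_0,t]$, where $t_0>0$, and set $D=\widehat W-W$. Let $\Phi(t,r)$ solve
$\partial_t\Phi=-\frac12(\widehat W+W)\Phi$, $\Phi(r,r)=I$. Then
\begin{equation}\label{eq:duhamel}
D(t)=\Phi(t,t_0)D(t_0)\Phi(t,t_0)^*
+\int_{t_0}^t\Phi(t,r)Q(r)\Phi(t,r)^*\,dr.
\end{equation}
The integral is $\ge0$. In particular, $D(t_0)\ge0$ implies $D(t)\ge0$.
\end{lem}

\begin{proof}
With $C=\frac12(\widehat W+W)$, subtracting the two Riccati equations
gives $D'=-CD-DC+Q$. Since $C$ is self-adjoint, the right side of
\eqref{eq:duhamel} solves the same linear equation with the same initial
value. Finally,
$\ip{\Phi Q\Phi^*v}{v}=\ip{Q\Phi^*v}{\Phi^*v}\ge0$.
\end{proof}

\begin{prop}\label{prop:compare}
$S\le\tilde S$ on $(0,b)$.
\end{prop}

\begin{proof}
We let $t_0\to0$ in \eqref{eq:duhamel}, with $\widehat W=\tilde W$.
Norms refer to the Euclidean structure on $V$ obtained by reversing the
sign on $N$.

Put $\Lambda(t)=I\oplus tI$. Both $Y\Lambda^{-1}$ and
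$\tilde Y\Lambda^{-1}$ tend to $I$ as $t\to0$. By \eqref{eq:jacobi},
$$Y(t)-\tilde Y(t)=-\int_0^t\sinh(t-r)\,Q(r)Y(r)\,dr,$$
and $\|\Lambda(r)\Lambda(t)^{-1}\|\le1$ for $r\le t$. Therefore
$$Y=(I+O(t^2))\,\tilde Y,\qquad Y'=(\tilde W+O(t))\,\tilde Y.$$
As $\tilde W=O(1/t)$, it follows that $D=\tilde W-W=O(t)$.

Consequently $\frac12(\tilde W+W)=t^{-1}(0\oplus I)+O(1)$ near $0$. The
singular term is nonnegative in the Euclidean sense, so
$\partial_t\|\Phi v\|^2\le c\|\Phi v\|^2$ there, for a constant $c$.
Thus $\Phi(t,t_0)$ stays bounded as $t_0\to0$, and the first term on the
right of \eqref{eq:duhamel} tends to $0$. Hence $D(t)\ge0$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\Sigma$ be a focal-free slice in a manifold with $R\ge1$.
\begin{enumerate}
\item For every unit normal $X$, the eigenvalues of $L_X$ lie in
$[-1,1]$.
\item If $L_Xu=-u$, then $Q(t)u=0$ for all $t\ge0$. Thus $e^{-t}u$ is a
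Jacobi field along $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose the least eigenvalue $\mu$ of $L_X$ is $<-1$, with unit
eigenvector $u$. Then $b$ is the zero of $\cosh t+\mu\sinh t$. By
Proposition \ref{prop:compare} and \eqref{eq:eigen},
$\ip{Wu}u\le\ip{\tilde Wu}u\to-\infty$ as $t\to b$. But $W$ is smooth at
$b$. So $\mu\ge-1$, and Part 1 follows since $L_{-X}=-L_X$.

Now $b=\infty$, and $D=\tilde W-W\ge0$ on $(0,\infty)$. The eigenvalues
of $\tilde W$ on $T$ lie in $[-1,1]$. Let $u$ be a unit vector with
$L_Xu=-u$, so that $\tilde Wu=-u$ for all $t$. We claim that $Du=0$.

If not, then $\ip{D(t_0)u}u>0$ for some $t_0>0$. Let $\Pi$ be the
orthogonal projection onto $u$. Let $G$ be the operator that is $0$ on
$u$, is $I$ on $T\cap u^\perp$, and is $-I$ on $N$. Then $G\ge0$, with
kernel spanned by $u$, so the quadratic form of $D(t_0)+G$ is positive
definite. For small $\eta>0$ it follows that
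$$\widehat W_0=\tilde W(t_0)+G-\eta\Pi\ \ge\ W(t_0).$$
The operator $\widehat W_0$ is diagonal in an orthonormal basis
containing $u$. Its eigenvalue on $u$ is $-1-\eta$, and its other
eigenvalues are $\ge0$.

Solve \eqref{eq:model} with $\widehat W(t_0)=\widehat W_0$. Each
eigenvalue obeys $y'=1-y^2$. The nonnegative ones exist for all
$t\ge t_0$, while the one on $u$ tends to $-\infty$ in finite time. By
Lemma \ref{lem:linear}, $\ip{Wu}u$ also tends to $-\infty$ at that time,
which is impossible. This proves the claim.

Hence $Wu=-u$ for all $t>0$, and applying \eqref{eq:riccati} to $u$
gives $Qu=0$.
\end{proof}

\section{Horocycles and cusps}\label{sec:horocycles}

Again let $\Sigma$ be a focal-free slice in a manifold with $R\ge1$.
Write $\kappa$ for the sectional curvature of $\Sigma$.

\begin{lem}\label{lem:equality}
If equality holds in \eqref{eq:def} for the pair $v,w$, then
$$R(v,w)w=\ip ww\,v-\ip vw\,w,$$
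and likewise with $v$ and $w$ interchanged.
\end{lem}

\begin{proof}
The self-adjoint operator $z\mapsto R(z,w)w-\ip ww z+\ip zw w$ is
$\ge0$, and its quadratic form vanishes on $v$. So it annihilates $v$.
Both sides of \eqref{eq:def} are symmetric in $v$ and $w$.
\end{proof}

\begin{prop}\label{prop:gauss}
The slice $\Sigma$ has $\kappa\ge0$. If $u,w$ are orthonormal and
$\kappa(u,w)=0$, then equality holds in \eqref{eq:def} for $u,w$, and
$$\II(u,w)=0,\qquad \II(u,u)=\II(w,w)=\nu$$
for some unit normal $\nu$.
\end{prop}

\begin{proof}
On normal vectors, use the positive definite product
$(\xi,\zeta)=-\ip\xi\zeta$ and its norm. By \eqref{eq:L} and Proposition
\ref{prop:rigid}.1, $\|\II(u,u)\|\le1$ for every unit vector $u$. The
Gauss equation may be written
\begin{equation}\label{eq:gauss}
\kappa(u,w)=\bigl[\ip{R(u,w)w}u-1\bigr]
+\bigl[1-(\II(u,u),\II(w,w))\bigr]+\|\II(u,w)\|^2.
\end{equation}
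All three terms are nonnegative, and the middle one vanishes only if
$\II(u,u)$ and $\II(w,w)$ are the same unit vector.
\end{proof}

Many spaces satisfy $R\ge K$ for a whole interval of values of $K$. For
these we already obtain a diameter bound, with no further completeness
assumption on $M$.

\begin{cor}\label{cor:interval}
Suppose $R\ge K_1$ and $R\ge K_2$, where $0\le K_1<K_2$. Then a complete
focal-free slice has $\kappa\ge K_2-K_1$. Hence it is compact, with
diameter at most $\pi/\sqrt{K_2-K_1}$.
\end{cor}

\begin{proof}
If $K_1>0$, scale so that $K_1=1$. The first term of \eqref{eq:gauss} is
then at least $K_2-K_1$, and Myers' theorem applies. If $K_1=0$, note
that $R\ge K$ for all $K\in[0,K_2]$, and let $K\to0$.
\end{proof}

The bound is attained in $S^p\times(-H^q)$, with $K_1=0$ and $K_2=1$. We
return to the case in which flat sections may occur.

\begin{defn}
A \emph{horocycle} of $\Sigma$ is a unitspeed curve
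$c:[0,\infty)\to\Sigma$ along which there is a unit normal field $\nu$
of $\Sigma$ satisfying
$$\nabla_{c'}c'=\nu,\qquad \nabla_{c'}\nu=c',$$
where $\nabla$ is the connection of $M$.
\end{defn}

For example, the edge of $\mathcal C$ satisfies these equations with
$\nu=-\partial_t$. Note that our horocycles are required to have
infinite length.

\begin{lem}[Horocycle Lemma]\label{lem:horocycle}
Let $\Sigma'$ be a totally geodesic immersed submanifold of $\Sigma$, of
dimension $\ge2$, whose Ricci curvature is nowhere positive definite.
Then every unitspeed geodesic $[0,\infty)\to\Sigma'$ is a horocycle of
$\Sigma$.
\end{lem}

\begin{proof}
The second fundamental form of $\Sigma'$ in $M$ is the restriction of
$\II$, and $\Sigma'$ has nonnegative curvature. So at each point of
$\Sigma'$ there is a unit tangent vector $u$ such that $\kappa(u,w)=0$
for all unit $w\perp u$ tangent to $\Sigma'$. By Proposition
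\ref{prop:gauss} and polarization,
$$\II(v,w)=\ip vw\,\nu\qquad\text{on }T\Sigma',$$
where $\nu$ is a unit normal of $\Sigma$. Being the mean curvature
vector of $\Sigma'$, the field $\nu$ is smooth.

Let $\perp$ denote the component normal to $\Sigma'$ in $M$. For $u,w$
as above, the Codazzi equation gives
$$(\nabla_u\nu)^\perp=(R(u,w)w)^\perp,\qquad
(\nabla_w\nu)^\perp=(R(w,u)u)^\perp.$$
Both right sides vanish by Lemma \ref{lem:equality}. Therefore
$\nabla_v\nu$ is tangent to $\Sigma'$ for every $v\in T\Sigma'$. Since
$\ip{\nabla_v\nu}w=-\ip\nu{\II(v,w)}=\ip vw$, we have $\nabla_v\nu=v$.
Along a unitspeed geodesic $c$ of $\Sigma'$, also
$\nabla_{c'}c'=\II(c',c')=\nu$.
\end{proof}

\begin{lem}[Cusp Lemma]\label{lem:cusp}
If $c$ is a horocycle of $\Sigma$, then
$$\sigma(s,t)=\exp_{c(s)}(-t\,\nu(s))$$
is a totally geodesic isometric immersion of $\mathcal C$ into $M$.
\end{lem}

\begin{proof}
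Write $\sigma_s,\sigma_t$ for the coordinate fields. The unit normal
$X=-\nu$ satisfies $\nabla_{c'}X=-c'$, so $L_Xc'=-c'$. For fixed $s$,
the field $\sigma_s$ is the Jacobi field with initial value $c'(s)$ and
initial derivative $-c'(s)$. By Proposition \ref{prop:rigid}.2, it is
$e^{-t}$ times the parallel translate of $c'(s)$. Thus $\sigma$ is an
isometric immersion, and
$$\nabla_t\sigma_t=0,\qquad
\nabla_t\sigma_s=\nabla_s\sigma_t=-\sigma_s.$$

By the same proposition, equality holds in \eqref{eq:def} for the pair
$\sigma_s,\sigma_t$. Lemma \ref{lem:equality} then gives
$R(\sigma_t,\sigma_s)\sigma_s=e^{-2t}\sigma_t$. Set
$U=\nabla_s\sigma_s+e^{-2t}\sigma_t$. On the edge, $U=\nu+X=0$.
Moreover,
\begin{align*}
\nabla_tU&=\nabla_s\nabla_t\sigma_s+R(\sigma_t,\sigma_s)\sigma_s
-2e^{-2t}\sigma_t\\
&=-\nabla_s\sigma_s-e^{-2t}\sigma_t=-U.
\end{align*}
Hence $U\equiv0$. So all the equations \eqref{eq:cusp} hold for the
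connection of $M$, and $\sigma$ is totally geodesic.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Nonnegativity of the curvature was proved in Proposition
\ref{prop:gauss}. Completeness enters only through the following
proposition.

\begin{prop}\label{prop:nohoro}
If $M$ is partially complete and satisfies $R\ge1$, then a closed
focal-free slice $\Sigma$ has no horocycles.
\end{prop}

\begin{proof}
Choose $\varepsilon\in\{-1,0,1\}$ so that the geodesics of $M$ with
$\ip{\gamma'}{\gamma'}=\varepsilon$ are complete. Let $Z\subset TM$
consist of the vectors
$$2u+\sqrt{4-\varepsilon}\,X,$$
where $u$ and $X$ are a unit tangent and a unit normal at a common point
of $\Sigma$. The tangent and normal spaces are definite and $\Sigma$ is
closed, so $Z$ is compact. Each vector $z\in Z$ has
$\ip zz=\varepsilon$. Hence the geodesic flow is defined on
$Z\times[0,1]$, and maps it to a compact set $Z'\subset TM$. In
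particular, $\ip{z_1}{z_2}$ is bounded on pairs $z_1,z_2\in Z'$ with a
common base point.

Suppose $\Sigma$ has a horocycle, and let $\sigma$ be as in the Cusp
Lemma. Let $\alpha$ and $\beta_a$ be as in the Collision Lemma. Then
$\sigma\circ\alpha$ and $\sigma\circ\beta_a$ are geodesics of $M$ with
initial velocities in $Z$. They meet at the parameter $a<1$, where their
velocities lie in $Z'$ and have inner product
$\ip{\alpha'(a)}{\beta_a'(a)}$. This is unbounded as $a\to\lambda_0$, a
contradiction.
\end{proof}

The remaining steps are Riemannian, and do not depend on how horocycles
were excluded.

\begin{prop}\label{prop:consequences}
Let $\Sigma$ be a complete focal-free slice, of dimension $p\ge2$ and
without horocycles, in a manifold with $R\ge1$. Then $\Sigma$ satisfies
Part 1 of Theorem \ref{thm:main}, and its universal cover contains no
line. If $\Sigma$ is closed, Parts 2 and 3 hold as well.
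\end{prop}

\begin{proof}
Part 1 follows by applying the Horocycle Lemma to a flat half-strip, and
to $\Sigma$ itself.

By the splitting theorem \cite{CG1}, a complete manifold of nonnegative
Ricci curvature that contains a line has $\R$ as an isometric factor. So
if the universal cover of $\Sigma$ contained a line, the Ricci curvature
would be nowhere positive definite, contrary to Part 1. If $\Sigma$ is
closed and $\pi_1(\Sigma)$ is infinite, the universal cover does contain
a line. This proves Part 2.

For Part 3 we follow Synge's argument, adding its case of equality. The
orientation cover of $\Sigma$ satisfies the same hypotheses. So it
suffices to rule out two cases: $p$ is even and $\Sigma$ is orientable
but not simply connected; or $p$ is odd and $\Sigma$ is not orientable.
Choose a nontrivial free homotopy class, orientation reversing in the
second case. Let $c$ be a shortest closed geodesic in it, with unit
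speed. Parallel translation around $c$ acts on $c'^\perp$ with
determinant $1$ in odd dimension, or with determinant $-1$ in even
dimension. In either case it fixes a vector, so there is a periodic
parallel unit field $w\perp c'$ along $c$.

Working in $\Sigma$, set $c_r(s)=\exp rw(s)$ for small $r\ge0$. Along
the geodesic $r\mapsto c_r(s)$, let $H$ solve $H'+H^2+R_\Sigma=0$ with
$H(0)=0$, where $R_\Sigma\ge0$ is the Jacobi operator of $\Sigma$. Then
$H\le0$. The Jacobi field $J=\partial_sc_r$ has $J'(0)=0$, so $J'=HJ$
and $|J|\le1$. Since $c$ is shortest in its class, $|J|\equiv1$. Hence
$\ip{HJ}J=0$, and $J'=HJ=0$. Each $c_r$ is again shortest, and therefore
is a unitspeed geodesic. Thus the coordinate fields of
$(s,r)\mapsto c_r(s)$ are orthonormal and parallel. We have obtained a
flat half-strip, contrary to Part 1.
\end{proof}

Propositions \ref{prop:nohoro} and \ref{prop:consequences} complete the
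proof of Theorem \ref{thm:main}. \qed

\section{Submersions and foliations}\label{sec:foliations}

We use two facts of O'Neill about a semi-Riemannian submersion onto $-B$
(see \cite{O1} and \cite[Chapter 7]{O2}). A geodesic that starts
horizontally stays horizontal and projects to a geodesic. And for
orthonormal horizontal $x,y$, the curvature tensor $R^*$ of $-B$
satisfies
\begin{equation}\label{eq:oneill}
\ip{R^*(x,y)y}x=\ip{R(x,y)y}x+3\ip{A_xy}{A_xy},
\end{equation}
where $A_xy$ is half the vertical part of $[x,y]$. If the fibers are
Riemannian and $R\ge1$, the right side is $\ge1$. Hence $B$ has
sectional curvature $\le-1$, whether or not $A$ vanishes.

\begin{lem}\label{lem:leaves}
Suppose $M$ satisfies $R\ge1$ and has a spacelike semi-Riemannian
foliation whose horizontal geodesics are complete. Then every leaf is
focal-free.
\end{lem}

\begin{proof}
Let $J$ be the Jacobi field of a variation through geodesics normal to a
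leaf, and suppose $J(t_0)=0$ for some $t_0>0$. We must show $J\equiv0$.

The variation consists of horizontal geodesics. So in each foliation
chart, $J$ projects to a Jacobi field of a Riemannian manifold of
negative curvature. Therefore the squared norm of the horizontal part of
$J$ is convex. It vanishes at $0$ and $t_0$, hence on $[0,t_0]$.

Thus, in each chart, the variation consists of horizontal lifts of
curves that are stationary to first order. Linearizing the differential
equation for horizontal lifts, we see that $J$ satisfies a homogeneous
linear equation of first order on $[0,t_0]$. Since $J(t_0)=0$, it
vanishes identically.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mukuno}]
A submersion with compact connected fibers is proper, hence a fiber
bundle. So the geodesics of $B$, which are complete, have complete
horizontal lifts. By Lemma \ref{lem:leaves}, each fiber $F$ is a closed
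focal-free slice, and Theorem \ref{thm:main} applies. By
\eqref{eq:oneill} and the Cartan--Hadamard theorem, $\pi_2(B)=0$. The
homotopy sequence of the bundle therefore gives the exact sequence
$$1\to\pi_1(F)\to\pi_1(M)\to\pi_1(B)\to1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:foliation}]
Reversing the sign of the metric on the horizontal distribution gives a
Riemannian metric on $M$. It induces the given metric on the leaves, and
horizontal geodesics have constant speed with respect to it. So if $M$
is compact, the hypotheses of Part 1 hold. In both parts, then, every
leaf is complete and focal-free, and has nonnegative curvature.

We claim that no leaf has a horocycle. Otherwise take $\sigma$ from the
Cusp Lemma and $\alpha$ from the Collision Lemma, with $\varepsilon$
chosen so that the geodesic $\sigma\circ\alpha$ extends past
$\lambda_0$. The field $\sigma_t$ is a horizontal unit vector at every
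point, and the horizontal unit vectors over a compact set form a compact
set. So the inner product of $(\sigma\circ\alpha)'$ with $\sigma_t$ is
bounded on $[0,\lambda_0)$. This contradicts Lemma
\ref{lem:collision}.1, and proves the claim.

Now Proposition \ref{prop:consequences} applies to every leaf. In
particular, the compact leaves satisfy the conclusions of Theorem
\ref{thm:main}.

Let $\Sigma$ be a noncompact leaf. By \cite{CG2}, it is diffeomorphic to
the normal bundle of a closed totally geodesic submanifold, its soul. By
\cite{P}, if $c$ is a unitspeed geodesic of the soul and $w$ is a
parallel unit field along $c$ normal to the soul, then $\exp rw(s)$ is a
flat totally geodesic surface. Since $\Sigma$ has no flat half-strip,
the soul is a point, and $\Sigma$ is diffeomorphic to $\R^p$. This
proves Part 1.

Finally, suppose $M$ is compact and $\Sigma$ is a noncompact leaf. Let
$c$ be a ray in $\Sigma$. A subsequence of the geodesics $c(j+\cdot\,)$,
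$j\to\infty$, converges to a complete geodesic $c_\infty$ of some leaf
$\Sigma_\infty$. By Proposition \ref{prop:consequences}, $c_\infty$ does
not lift to a line in the universal cover of $\Sigma_\infty$. So some
segment $c_\infty|[-a,a]$ is homotopic in $\Sigma_\infty$, with fixed
endpoints, to a path of length $<2a$. The homotopy is a map of a disk
into a leaf. Since the disk is simply connected, it lifts to nearby maps
into all nearby leaves. For large $j$ in the subsequence, we obtain a
path in $\Sigma$ of length $<2a$ from $c(j-a)$ to $c(j+a)$. This is
impossible because $c$ is a ray, and Part 2 follows.
\end{proof}

\section{Bundle and warped product examples}\label{sec:examples}

First we show that the submersions of Corollary \ref{cor:mukuno} are
plentiful. The construction is the familiar one of shrinking totally
geodesic fibers \cite[Chapter 9]{Be}. In contrast with Riemannian
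positive curvature, it requires no condition on the connection. Its
horizontal distribution is integrable only if the connection is flat.

\begin{prop}\label{prop:bundle}
Let $B$ and $F$ be closed Riemannian manifolds, with sectional
curvatures $\le-1$ and $\ge1$ respectively. Let $M\to B$ be a bundle
with fiber $F$, whose structure group is a compact group of isometries
of $F$. Choose any connection for this group, and let
$g_\tau=\tau^2g_F-g_B$ be the metric that makes its horizontal
distribution orthogonal to the fibers. Then $g_\tau$ is geodesically
complete, and satisfies $R\ge\frac12$ for all small $\tau>0$.
\end{prop}

\begin{proof}
The projection is a semi-Riemannian submersion with totally geodesic
fibers \cite{V}. Hence the vertical and horizontal parts of the velocity
of a geodesic have constant norms. Since $M$ is compact, $g_\tau$ is
complete.

Let $|\cdot|$ be the norm of the Riemannian metric $\tau^2g_F+g_B$. In
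this norm, the tensor $A$ and its horizontal covariant derivatives are
$O(\tau)$, and its vertical covariant derivatives are $O(1)$. By
O'Neill's formulas \cite{O1}, $R=R^F+R'$, where $R^F$ is the curvature
tensor of the fibers applied to vertical parts, and $R'$ is bounded
uniformly for $\tau\le1$.

For horizontal $x,y$ and vertical $u$, the same formulas express
$\ip{R(x,y)y}u$ by a horizontal derivative of $A$, and $\ip{R(u,y)y}u$
by a term quadratic in $A$. Together with \eqref{eq:oneill}, this gives
\begin{equation}\label{eq:rprime}
\ip{R'(x+u,y)y}{x+u}\ge|x\wedge y|^2-C\tau
\end{equation}
when $x,y,u$ have norm $\le1$. Here and below, $C$ denotes a positive
constant independent of $\tau$.

Every tangent plane has a $|\cdot|$-orthonormal basis $e_1=x+u$,
$e_2=y+v$, where $x,y$ are horizontal, $u,v$ are vertical, $u\perp v$
and $|v|\le|u|$. Then also $x\perp y$. The tensor $R^F$ contributes at
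least $\tau^{-2}|v|^4$ to $\ip{R(e_1,e_2)e_2}{e_1}$. By
\eqref{eq:rprime} and the bound on $R'$,
$$\ip{R(e_1,e_2)e_2}{e_1}\ge\tau^{-2}|v|^4+|x|^2-C|v|-C\tau.$$
On the other hand,
\begin{align*}
\ip{e_1}{e_1}\ip{e_2}{e_2}-\ip{e_1}{e_2}^2&=(1-2|x|^2)(2|v|^2-1)\\
&\le2|x|^2-1+2|v|^2.
\end{align*}
So for $K=\frac12$, the left side of \eqref{eq:def} exceeds the right by
at least
$$\tfrac12+\tau^{-2}|v|^4-C|v|-C\tau.$$
For small $\tau$ this is positive for all $|v|\le1$.
\end{proof}

For fibers of low dimension, the obstruction and the construction match.

\begin{cor}
Let $M\to B$ be a smooth bundle of closed connected manifolds, with
$\dim B\ge2$ and with connected fiber $F$ of dimension $2$ or $3$. The
following are equivalent:
\begin{enumerate}
\item $M$ has a partially complete metric with $R\ge K>0$, for which the
projection is a semi-Riemannian submersion with Riemannian fibers and
negative definite base.
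\item $B$ admits a metric of negative curvature, and $F$ is
diffeomorphic to a spherical space form.
\end{enumerate}
\end{cor}

\begin{proof}
Assume 1. Then $B$ is negatively curved by \eqref{eq:oneill}. By
Corollary \ref{cor:mukuno}, the Ricci curvature of $F$ is nonnegative
and somewhere positive definite. Such a metric can be deformed to one of
positive Ricci curvature \cite{E}. Hence $F$ is a spherical space form,
by the Gauss--Bonnet formula or by Hamilton's theorem \cite{Hm}.

Assume 2. For a spherical space form of dimension $2$ or $3$, the
inclusion of the isometry group into the diffeomorphism group is a
homotopy equivalence \cite{S,EE,Ht,BK}. So the structure group reduces
to the isometry group, and after scaling $B$, Proposition
\ref{prop:bundle} applies.
\end{proof}

\begin{examp}
On $\R\times\R^p\times\R^p$ consider the warped product
$$-dt^2-e^{-2t}|dy|^2+e^{2t}|dx|^2,$$
which has base $-H^{p+1}$ and fiber $\R^p$. Its curvature operator is
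diagonal in the coordinate frame. The sectional curvature is $-1$ on the
timelike planes $\partial_{x_i}\wedge\partial_{y_j}$, and is $1$ on all
other coordinate planes. Hence $R\ge1$ (compare
\cite[Proposition 7.1]{AB}).

(a) Dividing the fiber by a lattice gives a submersion with torus fibers
over a complete base. So partial completeness cannot be omitted from
Corollary \ref{cor:mukuno}. A similar example appears in \cite{M2}.

(b) Let $e^{\pm a}$ be the eigenvalues of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The direct
sum of $p$ copies of this matrix is conjugate to
$(x,y)\mapsto(e^{-a}x,e^ay)$. So the latter map preserves a lattice in
$\R^p\times\R^p$, and this lattice meets $\{y=0\}$ only at the origin.
Divide by the lattice and by the isometry
$(t,x,y)\mapsto(t+a,e^{-a}x,e^ay)$. The result is a compact manifold
with $R\ge1$, carrying a spacelike semi-Riemannian foliation with leaves
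$\R^p$. It is a higher-dimensional version of a flow of Carri\`ere
\cite{Ca}. Thus partial completeness cannot be omitted from Theorem
\ref{thm:foliation}.2 either.
\end{examp}

\begin{rem}
The slice in Theorem \ref{thm:main} must be assumed closed. Indeed, the
slice $t=0$ of the flat chart $-dt^2+e^{2t}|dx|^2$ of de Sitter space is
complete, flat and focal-free, and de Sitter space is geodesically
complete. Also $p\ge2$ is necessary, since the waist of the de Sitter
plane is a focal-free circle.
\end{rem}

\end{document}
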